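# THE LOW DENSITY LIMIT IN THE PRESENCE OF A BOSE CONDENSATE: FRACTIONAL NOISE AND A NON-MARKOVIAN LANGEVIN EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the stochastic limit for a test particle in a three dimensional ideal Bose gas below the condensation temperature. The particle has finitely many internal levels and finite or infinite mass. It is coupled to the gas by a stable interaction of scattering type, which need not be small. The density $\mathsf n$ tends to zero at fixed condensate fraction. If the particle and the bosons have different masses, noise appears at times of order $\mathsf n^{-10/9}$. On this scale the state of the compound system converges in norm to the solution of a Schrödinger equation whose potential is a freely evolving Gaussian free field. For a fixed atom the Langevin equation is driven by fractional Brownian motion with Hurst index $3/4$, and the reduced dynamics is not Markovian. If the masses are equal, a different limit arises already at times of order $1/\mathsf n$, and the spectral line of a particle at rest splits into exactly two lines.

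*Keywords:* low density limit, Bose condensate, fractional Brownian motion, Bose polaron

## 1. Introduction

The stochastic limit [1] replaces the Hamiltonian dynamics of a system and a reservoir by an equation driven by noise. For an atom in a dilute gas the outcome is well known. The reduced dynamics is a Lindblad semigroup determined by the two-body $T$-operator [2], and the compound system obeys an equation driven by quantum Poisson noise [3, 4]. Accardi, Pechen and Volovich [5] expressed this as a stochastic golden rule. All these results concern a gas of vanishing fugacity. The paper [5] ends with the problem of extending the method to a gas that contains a Bose condensate. Here we construct this extension and find that its noise is not white.

A dilute gas is condensed only at temperatures of order $\mathsf n^{2/3}$ or lower. We therefore let $\mathsf n\to0$ with the interaction, the condensate fraction and the ratios of the atomic level spacings to the temperature held fixed. After a change of units, the gas and the atom are fixed and the range of the interaction is $\varepsilon\sim\mathsf n^{1/3}$. In these units the mean field acts at times $\varepsilon^{-1}$, and kinetic theory predicts collisions at times $\varepsilon^{-2}$.

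The condensate creates a third scale between these two. Its interference with the slow thermal modes gives density correlations that decay like $t^{-1/2}$. The phase acquired by the atom then has variance of order $\varepsilon^2t^{3/2}$, which reaches one at $t\sim\varepsilon^{-4/3}$. To turn this observation into a theorem, one must sum the two-body scattering to all orders and control the many-body dynamics far beyond the mean field time.

The rigorous results on a tracer particle in a condensate that are closest to our model concern zero temperature. They include mean field limits of the dynamics [6, 7, 8] and the excitation spectrum in the Gross–Pitaevskii regime [9]. At positive temperature, a fixed impurity whose coupling is diagonal in its internal states defines a quadratic model. That special case has been solved exactly [10, 11], and we claim no novelty for it. Recoil or noncommuting couplings destroy this solvability.

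For a mobile impurity the physical predictions differ. Guenther, Massignan, Lewenstein and Bruun [12] found by a partial resummation that the spectral line splits in two below the critical temperature. Field, Levinsen and Parish [13] attributed the splitting to the truncation, and expected a single broad line for every mass. We settle this question for the ideal gas in the dilute limit.

Fractional limits are known for one-particle equations with prescribed, slowly decorrelating random potentials [14, 15]. In our problem the random potential must first be derived from a quantum gas. For this we use the Glauber–Sudarshan representation [16] and the perturbed test vectors of Kurtz [17]. We also use Young integration [18] and the factorial estimate of Lyons [19], applied in the interaction picture as in [20].

We obtain the following results:

(i) a reduction of the many-body generator to that of a particle in a classical Gaussian field, coupled through the zero energy $T$-matrix (Theorem 4.1);

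(ii) the limit at times $\varepsilon^{-1}$, in which the spectral line is a doublet exactly when the masses are equal (Theorem 5.1 and Corollary 5.2);

(iii) for unequal masses, norm convergence at times $\varepsilon^{-4/3}$, with a rate, to the stochastic Schrödinger equation (7.2) (Theorem 7.2);

(iv) the law $t^{3/2}$ that replaces the exponential drift of the usual low density limit (Proposition 8.1);

(v) the fractional Langevin equation (9.1) for a fixed atom, with convergence of all multi-time correlations (Theorem 9.1).

Section 2 defines the model, and Section 3 treats the two-body problem. Section 4 removes the quantum part of the field. Section 5 deals with the mean field scale. The master field is introduced in Section 6, and the main theorem is proved in Section 7. Sections 8 and 9 draw its consequences. Three elementary integrals are estimated in the Appendix.

## 2. The Model

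We take $\hbar=1$ and give a boson of momentum $k\in\mathbb R^3$ the energy $k^2$. The test particle has Hilbert space $\mathcal H_S=L^2(\mathbb R^3;\mathbb C^N)$, position $X$, momentum $P$ and Hamiltonian
$$\mu P^2+H_S+K_\varepsilon,\qquad H_S=\sum_EE\,\Pi_E .$$
Here $\mu\ge0$ is the boson mass divided by the mass of the particle, so $\mu=0$ describes a fixed atom. The Hermitian matrix $H_S$ is arbitrary, with spectral projections $\Pi_E$. The Hermitian matrix $K_\varepsilon=O(\varepsilon)$ is an optional external field.

Put $\nu=1+\mu$. For a boson at $x$, let $r=x-X$ and $Y=(X+\mu x)/\nu$. The pair interaction acts on $r$ and on $\mathbb C^N$, at fixed $Y$. It has the form $V=w\tilde Vw$, where $w(r)=(1+r^2)^{-3/2}$ and $\tilde V$ is bounded and self-adjoint on $L^2(\mathbb R^3;\mathbb C^N)$. This class contains matrix potentials. It also contains the operators $D\otimes|v_0\rangle\langle v_1|+\text{h.c.}$ considered in [5], provided $v_i/w\in L^2$. The scaled interaction is
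$$V_\varepsilon=w_\varepsilon\tilde V_\varepsilon w_\varepsilon,\qquad w_\varepsilon(r)=\varepsilon^{-1}w(r/\varepsilon),\tag{2.1}$$
where $\tilde V_\varepsilon$ is $\tilde V$ conjugated by the dilation $f\mapsto\varepsilon^{-3/2}f(\cdot/\varepsilon)$. Thus a potential $V(r)$ becomes $\varepsilon^{-2}V(r/\varepsilon)$. Note that $\|w_\varepsilon\|^2=\varepsilon\|w\|^2$.

We assume throughout that the interaction is *stable*: for some $c>0$,
$$\mu P^2+\sum_{i=1}^j(-\Delta_i+V_i)\ \ge\ c\Big(\mu P^2-\sum_{i=1}^j\Delta_i\Big),\qquad j=1,2,3.\tag{2.2}$$
Here $V_i$ couples the particle to the $i$-th boson. By scaling, (2.2) also holds for $V_\varepsilon$. It is satisfied by every $V\ge0$, however large, and by every potential with $-\Delta+V\ge-c\Delta$.

The gas is in equilibrium at inverse temperature $\beta\in(0,\infty)$, with fugacity $\zeta$ and condensate density $\rho_0$. Either $\zeta=1$ and $\rho_0\ge0$, or $0<\zeta<1$ and $\rho_0=0$. Put
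$$g(k)=(2\pi)^{-3/2}\big(\zeta^{-1}e^{\beta k^2}-1\big)^{-1/2},\qquad\rho_1=\|g\|^2,\qquad\rho=\rho_0+\rho_1 .\tag{2.3}$$
Thus $\rho_1$ is the density of the thermal cloud. The state is the Araki–Woods state [21], the Gaussian state in which the field has mean $\sqrt{\rho_0}$ and thermal momentum distribution $g^2$. The phase of the condensate is irrelevant because the interaction is gauge invariant.

To represent this state, let $\mathcal F$ be the Fock space of a Bose field $a(x)$. Let $\mathcal G$ be the Fock space of two Bose fields $b_\pm(k)$, with vacuum $\Omega$ and number operator $\mathcal N$. For real $f$ define
$$\varphi_f(x)=\int f(k)e^{ikx}\big(b_+(k)+b_-^*(k)\big)dk,\qquad\chi=\sqrt{\rho_0}+\varphi_g,\qquad\psi=a+\chi .\tag{2.4}$$
The field $\psi$ satisfies the canonical commutation relations, and its vacuum expectations are those of the gas. Combining $a$ and $b_+$ into one annihilation operator gives the Fock–anti-Fock form of $\psi$; the orthogonal combination decouples. The free evolution is generated by $d\Gamma(-\Delta)+\Theta$, where
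$$\Theta=\int k^2\,(b_+^*b_+-b_-^*b_-)\,dk .$$
All the operators $\varphi_f(x)$ and their adjoints commute. Hence $\chi$ is a classical Gaussian field, $\mathcal G$ is its $L^2$ space, and the expectation in $\Omega$ is the probabilistic expectation $\mathbb E$.

The total space is $\mathcal H=\mathcal H_S\otimes\mathcal G\otimes\mathcal F$. We identify $\mathcal K=\mathcal H_S\otimes\mathcal G$ with the subspace without $a$-quanta. Define maps from $\mathcal H$ to $L^2(\mathbb R^3;\mathcal H)$ by
$$(\mathbf a\Psi)(x)=w_\varepsilon(x-X)a(x)\Psi,\qquad(\mathbf c\Psi)(x)=w_\varepsilon(x-X)\chi(x)\Psi .$$
The dynamics of the compound system is generated by
$$L=\mu P^2+H_S+K_\varepsilon+d\Gamma(-\Delta)+\Theta+(\mathbf a+\mathbf c)^*\tilde V_\varepsilon(\mathbf a+\mathbf c).\tag{2.5}$$
The last term is the second quantization $\psi^*V_\varepsilon\psi$ of the pair interaction.

The operator $L$ is essentially self-adjoint on the vectors with finitely many quanta in the domain of its free part. Indeed, the interaction changes the total number of quanta by at most two, and has norm at most $C_\varepsilon(m+1)$ on vectors with $m$ quanta. Suppose $L^*\Psi=\pm i\Psi$. The truncation $\Psi_{\le m}$ lies in the stated domain. Pairing the equation with it and taking imaginary parts gives
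$$\|\Psi_{\le m}\|^2\le C_\varepsilon(m+1)\sum_{|i-m|\le2}\|\Psi_i\|^2 .$$
Dividing by $m+1$ and summing over $m$ shows that $\Psi=0$.

We shall use the standard estimates, for operator valued $F$,
$$\Big\|\int F(k)b^*(k)dk\,\Psi\Big\|\le\Big\|\int F^*F\Big\|^{1/2}\|(\mathcal N+1)^{1/2}\Psi\|,\qquad\Big\|\int F(k)b(k)dk\,\Psi\Big\|\le\Big\|\int FF^*\Big\|^{1/2}\|\mathcal N^{1/2}\Psi\| .\tag{2.6}$$
The first also holds for two creation operators, with $\mathcal N+2$ in place of $(\mathcal N+1)^{1/2}$. On vectors with $m$ quanta, $\iint F(k,k')b^*(k)b(k')$ is bounded by $m$ times the norm of the integral operator with kernel $F$.

From now on $\varepsilon$ is small and constants do not depend on it. We put $\ell=\log(1/\varepsilon)$ and write $x\prec y$ for $x\le C\ell^Cy$. A quantity is $O(\varepsilon^\infty)$ if it is $O(\varepsilon^s)$ for every $s$.

In the units in which $V$ is fixed, the density is $\mathsf n=\varepsilon^3\rho$. The times $\varepsilon^{-1}$, $\varepsilon^{-4/3}$ and $\varepsilon^{-2}$ then become multiples of $\mathsf n^{-1}$, $\mathsf n^{-10/9}$ and $\mathsf n^{-4/3}$.

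## 3. Connection with Scattering Theory

Let $B=w(-\nu\Delta)^{-1}w$. It is the norm limit of $w(-\nu\Delta+\delta)^{-1}w$ as $\delta\downarrow0$. Moreover,
$$\big(1+\tilde Vw(-\nu\Delta+\delta)^{-1}w\big)^{-1}=1-\tilde Vw(-\nu\Delta+V+\delta)^{-1}w .$$
Condition (2.2) with $j=1$ gives $-\nu\Delta+V\ge-c\nu\Delta$, so the right side is bounded uniformly in $\delta$. Therefore $1+\tilde VB$ is invertible. Define the Hermitian matrices
$$A=\big\langle w,(1+\tilde VB)^{-1}\tilde Vw\big\rangle_{L^2(\mathbb R^3)},\qquad A^\natural=\sum_E\Pi_EA\Pi_E .\tag{3.1}$$
The matrix $A$ is the $T$-matrix at zero energy. For a scalar potential it is $4\pi\nu$ times the scattering length.

Put $h_0=H_S-\nu\Delta$ and $e_q(r)=e^{iqr}$. We need the matrix valued scattered wave
$$f_q=-\sum_E\big(h_0+V_\varepsilon-E-\nu q^2-i\varepsilon\big)^{-1}V_\varepsilon e_q\Pi_E .$$

**Lemma 3.1.** *If $1\le\Lambda\le\varepsilon^{-1/2}$ and $|q|,|q'|\le\Lambda$, then*
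$$\|f_q\|^2\le C\varepsilon\Lambda,\qquad\big\|\langle e_{q'},V_\varepsilon(e_q+f_q)\rangle-\varepsilon A\big\|\le C\varepsilon^2\Lambda .$$

**Proof.** Fix $E$ and put $z=E+\nu q^2+i\varepsilon$. Let $B_\varepsilon(z)=w_\varepsilon(h_0-z)^{-1}w_\varepsilon$, and let $B_\varepsilon=w_\varepsilon(-\nu\Delta)^{-1}w_\varepsilon$, which is the dilate of $B$. On the range of $\Pi_{E'}$ the resolvent has kernel
$$\frac{e^{-\kappa|r-r'|}}{4\pi\nu|r-r'|},\qquad\nu\kappa^2=E'-z,\quad\operatorname{Re}\kappa>0 .$$
Since $|\kappa|\le C\Lambda$, the kernel of $B_\varepsilon(z)-B_\varepsilon$ is bounded by $C\Lambda w_\varepsilon(r)w_\varepsilon(r')$. Hence
$$\|B_\varepsilon(z)-B_\varepsilon\|\le C\varepsilon\Lambda .\tag{3.2}$$
It follows that $y=(1+\tilde V_\varepsilon B_\varepsilon(z))^{-1}\tilde V_\varepsilon w_\varepsilon e_q\Pi_E$ exists and that $\|y\|^2\le C\varepsilon$. The resolvent identity gives
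$$f_q\Pi_E=-(h_0-z)^{-1}w_\varepsilon y,\qquad V_\varepsilon(e_q+f_q)\Pi_E=w_\varepsilon y .$$
As $B_\varepsilon$ is self-adjoint,
$$\varepsilon\|f_q\Pi_E\|^2=\big\|\operatorname{Im}\langle y,(B_\varepsilon(z)-B_\varepsilon)y\rangle\big\|\le C\varepsilon^2\Lambda .$$
This is the first estimate. The second follows from (3.2), from $\|w_\varepsilon(e_q-1)\|\le C\varepsilon^{3/2}\Lambda$, and from $\langle w_\varepsilon,(1+\tilde V_\varepsilon B_\varepsilon)^{-1}\tilde V_\varepsilon w_\varepsilon\rangle=\varepsilon A$. ∎

## 4. Reduction to a Classical Field

In this section we eliminate the field $a$. Let $g^\ell=g\,1_{|k|\le\ell}$ and $\varphi=\varphi_{g^\ell}$. Define on $\mathcal K$
$$L_{\rm cl}=\mu P^2+H_S+K_\varepsilon+\Theta+\varepsilon A\Big(\rho+\sqrt{\rho_0}\,(\varphi+\varphi^*)(X)+{:}\varphi^*\varphi{:}(X)\Big).\tag{4.1}$$
Let $\mathcal K_m\subset\mathcal K$ consist of the vectors with at most $m$ quanta, all of momentum at most $\ell$, and with $|P|\le m\ell$. The operator $L_{\rm cl}$ maps $\mathcal K_m$ into $\mathcal K_{m+2}$.

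**Theorem 4.1.** *For every $\mu\ge0$ there is a bounded linear map $J:\mathcal K_{4\ell}\to\mathcal H$, with range in the domain of $L$, such that for all $u\in\mathcal K_{3\ell}$*
$$\|Ju-u\|\prec\varepsilon^{1/2}\|u\|,\qquad\|LJu-JL_{\rm cl}u\|\prec\varepsilon^{3/2}\|u\| .\tag{4.2}$$

**Proof.** We construct $J=1+J_1+J_2+J_3$, where $J_j$ creates $j$ quanta of $a$. All vectors in the construction have at most four $a$-quanta and at most $5\ell$ $b$-quanta, the latter of momentum at most $\ell$. Operator norms refer to such vectors.

Since $\|g-g^\ell\|=O(\varepsilon^\infty)$, we may take $\chi=\sqrt{\rho_0}+\varphi$ in (2.5) and write the last term of (4.1) as $\varepsilon A|\chi(X)|^2$. Both changes cost $O(\varepsilon^\infty)$. Then
$$\|\Theta\|\prec1,\qquad\|\mathbf c\|\prec\varepsilon^{1/2},\qquad\|\mathbf a\|\le C\varepsilon^{-1}.$$
Write
$$L=H+H_S+\Theta+I+R+R^*,\qquad L_{\rm cl}=\mu P^2+H_S+\Theta+I_{\rm cl},$$
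where
$$H=\mu P^2+d\Gamma(-\Delta)+\mathbf a^*\tilde V_\varepsilon\mathbf a,\qquad I=K_\varepsilon+\mathbf c^*\tilde V_\varepsilon\mathbf c,\qquad R=\mathbf a^*\tilde V_\varepsilon\mathbf c .$$
We have $\|I\|+\|I_{\rm cl}\|\prec\varepsilon$, and $\|L_{\rm cl}\|\prec1$ on $\mathcal K_{3\ell}$.

*Resolvent estimates.* For $j\le3$ let $G_j=(H+1)^{-1}$ on the sector with $j$ $a$-quanta, and let $G_j^0$ be the same operator for $V=0$. Since $w_\varepsilon(r)\le1/|r|$, Hardy's inequality and (2.2) give $\mathbf a^*\mathbf a\le CH$ on these sectors. Thus $\|\mathbf aG_j\mathbf a^*\|\le C$.

The embedding $H^2(\mathbb R^3)\subset L^\infty$, applied in one boson variable, gives $\|\mathbf aG_j^0\|\le C\varepsilon^{1/2}$. The identity
$$G_j\mathbf a^*=G_j^0\mathbf a^*\big(1-\tilde V_\varepsilon\,\mathbf aG_j\mathbf a^*\big)$$
then gives $\|G_j\mathbf a^*\|\le C\varepsilon^{1/2}$. Therefore
$$\|R\|\prec\varepsilon^{-1/2},\qquad\|G_jR\|\prec\varepsilon,\qquad\|R^*G_jR\|\prec\varepsilon .\tag{4.3}$$

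*The first correction.* Write $\chi(x)=\int e^{ikx}\hat\chi(dk)$, where
$$\hat\chi(dk)=\sqrt{\rho_0}\,\delta_0(dk)+g^\ell(k)\big(b_+(k)+b_-^*(k)\big)dk .$$
Then $[\Theta,\hat\chi(dk)]=-k^2\hat\chi(dk)$. With $q=(k-\mu p)/\nu$ one has
$$kx+pX=(k+p)Y+qr,\qquad k^2+\mu p^2=\tfrac\mu\nu(k+p)^2+\nu q^2 .$$
Define
$$\mathcal J(k)u=(2\pi)^{-3/2}\int e^{i(k+p)Y}f_q(r)\,\hat u(p)\,dp,\qquad J_1=\int\mathcal J(k)\hat\chi(dk).$$
Plancherel's theorem in $Y$ and Lemma 3.1 with $\Lambda=6\ell^2$ give $\|\mathcal J(k)\|\prec\varepsilon^{1/2}$. Since $g\in L^2$, (2.6) gives $\|J_1\|\prec\varepsilon^{1/2}$. The equation defining $f_q$ becomes
$$(H+H_S+\Theta)J_1-J_1(\mu P^2+H_S+\Theta)+R=i\varepsilon J_1 .\tag{4.4}$$

Next, on $\mathcal K_{3\ell}$,
$$\mathbf c^*\tilde V_\varepsilon\mathbf c+R^*J_1=\iint\hat\chi(dk')^*\,\mathcal T(k',k)\,\hat\chi(dk).$$
Here $\mathcal T(k',k)$ multiplies $\hat u(p)$ by $\langle e_{q'},V_\varepsilon(e_q+f_q)\rangle$, with $q'=k'-\mu(k+p)/\nu$, and then applies $e^{i(k-k')X}$. To see this, integrate over the boson position at fixed $X$, using $Y=X+\mu r/\nu$. By Lemma 3.1,
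$$\|\mathcal T(k',k)-\varepsilon Ae^{i(k-k')X}\|\prec\varepsilon^2 .$$
Put the double integral of this difference in normal order. The one contraction is the integral of its diagonal against $(g^\ell)^2dk$. The remaining terms are covered by (2.6) and the two bounds following it. We obtain
$$\big\|\mathbf c^*\tilde V_\varepsilon\mathbf c+R^*J_1-\varepsilon A|\chi(X)|^2\big\|\prec\varepsilon^2 .\tag{4.5}$$

*The remaining corrections.* Put $J_2=-G_2RJ_1$ and $J_3=-G_3RJ_2$. By (4.3), $\|J_2\|\prec\varepsilon^{3/2}$ and $\|J_3\|\prec\varepsilon^{5/2}$. This proves the first estimate in (4.2). Each $J_ju$ lies in the domain of $H$, so $Ju$ lies in the domain of $L$.

The component of $LJ-JL_{\rm cl}$ without $a$-quanta is the operator in (4.5). By (4.4) and (4.3), the other components are as follows.

| $a$-quanta | Component | Bound, up to powers of $\ell$ |
|---|---|---|
| 1 | $(i\varepsilon+I-R^*G_2R)J_1-J_1I_{\rm cl}$ | $\varepsilon^{3/2}$ |
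| 2 | $(H_S+\Theta+I-1-R^*G_3R)J_2-J_2L_{\rm cl}$ | $\varepsilon^{3/2}$ |
| 3 | $(H_S+\Theta+I-1)J_3-J_3L_{\rm cl}$ | $\varepsilon^{5/2}$ |
| 4 | $RJ_3$ | $\varepsilon^2$ |

This proves the second estimate. ∎

## 5. The Limit on the Mean Field Scale

In this section $K_\varepsilon=0$. We consider times of order $\varepsilon^{-1}$ and initial momenta of order $\varepsilon$. Let $P_b=\int k\,(b_+^*b_+-b_-^*b_-)\,dk$ and define the unitary operator
$$(S_\varepsilon\Psi)(X)=\varepsilon^{3/2}e^{-iXP_b}\Psi(\varepsilon X).$$
Let $\mathcal C\subset\mathcal K$ be the dense subspace of vectors with finitely many quanta and with all momenta, including $P$, bounded. On each vector of $\mathcal C$,
$$S_\varepsilon^*L_{\rm cl}S_\varepsilon=H_S+\Xi+\varepsilon L_1+O(\varepsilon^2),\tag{5.1}$$
where
$$\Xi=\mu P_b^2+\Theta,\qquad L_1=-2\mu P\cdot P_b+A|\chi(0)|^2 .$$

On the sector with quanta of signs $\eta_i=\pm$ and momenta $k_i$, the operator $\Xi$ multiplies by
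$$\mu\Big(\sum_i\eta_ik_i\Big)^2+\sum_i\eta_ik_i^2 .$$
This polynomial vanishes identically in two cases only: for the vacuum, and for a single $b_-$-quantum when $\mu=1$. In every other case all its level sets have measure zero. The second case describes a particle at rest that takes over the momentum of a thermal boson, while that boson enters the condensate.

Let $Q$ be the projection onto $\ker\Xi$, and put $M=\sum_E\Pi_EQL_1Q\Pi_E$. If $\mu\ne1$, then $Q\mathcal K=\mathcal H_S\otimes\Omega$ and $M=\rho A^\natural$. If $\mu=1$, the vectors of $Q\mathcal K$ have the form $u\,\Omega+\int v(k)b_-^*(k)\Omega\,dk$, and
$$M\begin{pmatrix}u\\v\end{pmatrix}=\rho A^\natural\begin{pmatrix}u\\v\end{pmatrix}+\begin{pmatrix}\sqrt{\rho_0}\,A^\natural\langle g,v\rangle\\[2pt]2k\cdot P\,v+gA^\natural\big(\sqrt{\rho_0}\,u+\langle g,v\rangle\big)\end{pmatrix}.\tag{5.2}$$
In both cases $M$ is a bounded perturbation of a multiplication operator. It is self-adjoint, with core $Q\mathcal C$.

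**Theorem 5.1.** *For every $\Psi\in Q\mathcal K$, uniformly for bounded $t$,*
$$\lim_{\varepsilon\to0}S_\varepsilon^*\,e^{itH_S/\varepsilon}e^{-itL/\varepsilon}S_\varepsilon\Psi=e^{-itM}\Psi .$$

**Proof.** Fix $E$, put $L_\varepsilon=\varepsilon^{-1}S_\varepsilon^*(L-E)S_\varepsilon$, and let $\Psi\in\Pi_EQ\mathcal C$. The kernel of $H_S+\Xi-E$ is $\Pi_EQ\mathcal K$, and $(L_1-M)\Psi$ is orthogonal to it. Since $\mathcal C$ is a core for $\Xi$, for each $\delta>0$ there is $\Phi\in\mathcal C$ with
$$\|(H_S+\Xi-E)\Phi+(L_1-M)\Psi\|<\delta .$$
Put $\Psi_\varepsilon=S_\varepsilon^*JS_\varepsilon(\Psi+\varepsilon\Phi)$. Theorem 4.1 and (5.1) give
$$\Psi_\varepsilon\to\Psi,\qquad\limsup_{\varepsilon\to0}\|L_\varepsilon\Psi_\varepsilon-M\Psi\|\le\delta .$$
As $\delta$ is arbitrary, $(L_\varepsilon\pm i)^{-1}(M\pm i)\Psi\to\Psi$. Hence the resolvents of $L_\varepsilon$ converge strongly on $\Pi_EQ\mathcal K$ to those of $M$.

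By the Stone–Weierstrass theorem, $f(L_\varepsilon)\to f(M)$ strongly on this subspace for all $f\in C_0(\mathbb R)$. Apply this to the compact family $e^{-itx}(x+i)^{-1}$, $|t|\le T$. It gives $e^{-itL_\varepsilon}\to e^{-itM}$ strongly on the same subspace, uniformly in $t$. The limit lies in the range of $\Pi_E$, so $e^{itE/\varepsilon}$ may be replaced by $e^{itH_S/\varepsilon}$. Finally, sum over $E$. ∎

The spectrum observed when the particle is injected in the state $u$ is the spectral measure of $L$ in $u\otimes\Omega$.

**Corollary 5.2.** *Let $N=1$, $H_S=0$, $A\ne0$ and $\rho_0>0$. Take the spectral measure of $L/\varepsilon$ in the unit vector $S_\varepsilon(u\otimes\Omega)$. Let first $\varepsilon\to0$ and then $|\hat u|^2\to\delta_0$. If $\mu\ne1$, the measure converges weakly to a point mass at $\rho A$. If $\mu=1$, it converges to two point masses, with positions and weights*
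$$E_\pm=A\Big(\rho+\frac{\rho_1\pm\rho_*}2\Big),\qquad z_\pm=\frac12\Big(1\mp\frac{\rho_1}{\rho_*}\Big),\qquad\rho_*=\sqrt{\rho_1^2+4\rho_0\rho_1}.\tag{5.3}$$

**Proof.** Theorem 5.1 gives convergence of the Fourier transforms of the measures, which settles $\mu\ne1$. For $\mu=1$, the operator (5.2) commutes with $P$, and its fibres are continuous in the strong resolvent sense. At $P=0$ the span of $(1,0)$ and $(0,g/\sqrt{\rho_1})$ is invariant. On it,
$$M=\rho A+A\begin{pmatrix}0&\sqrt{\rho_0\rho_1}\\\sqrt{\rho_0\rho_1}&\rho_1\end{pmatrix}.$$
Diagonalizing this matrix gives (5.3). ∎

For $\rho_1\ll\rho_0$ we get $E_\pm\approx A\rho_0(1\pm\sqrt{\rho_1/\rho_0})$. This agrees with the weak coupling prediction of [12].

## 6. The Master Field and the Associated Fractional Noise

From now on $\mu\ne1$. Put $\lambda=\varepsilon^{2/3}$. We rescale time by $\lambda^{-2}=\varepsilon^{-4/3}$ and length by $\lambda^{-1}$. Let $D_\lambda$ be the product of the unitary dilations of $\mathcal H_S$ and $\mathcal G$ for which
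$$D_\lambda^*PD_\lambda=\lambda P,\qquad D_\lambda^*b_\pm(k)D_\lambda=\lambda^{-3/2}b_\pm(k/\lambda).$$

We treat two choices of the external field together.

(a) *No field.* Here $K_\varepsilon=0$, and we put $F=H_S+\varepsilon\rho A^\natural$ and $K=0$.

(b) *Compensated mean field.* Here $K_\varepsilon=-\varepsilon\rho A^\natural+\lambda^2K$, where $K$ is Hermitian and commutes with $H_S$. We put $F=H_S$. The matrix $K$ need not commute with $A^\natural$.

In both cases $F$ commutes with $K$ and $A^\natural$. Let
$$g_\lambda(k)=\lambda g^\ell(\lambda k),\qquad g_0(k)=(2\pi)^{-3/2}\beta^{-1/2}|k|^{-1},$$
so that $0\le g_\lambda\le g_0$. Since $D_\lambda^*\varphi(X)D_\lambda=\lambda^{1/2}\varphi_{g_\lambda}(X)$ and $\varepsilon=\lambda^{3/2}$,
$$\lambda^{-2}D_\lambda^*L_{\rm cl}D_\lambda=\lambda^{-2}F+\mu P^2+\Theta+\mathcal V_\lambda,$$
$$\mathcal V_\lambda=K+\lambda^{-1/2}\rho\,(A-A^\natural)+A\Big(\sqrt{\rho_0}\,(\varphi_{g_\lambda}+\varphi_{g_\lambda}^*)+\lambda^{1/2}{:}\varphi_{g_\lambda}^*\varphi_{g_\lambda}{:}\Big)(X).\tag{6.1}$$
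Let $\mathcal V_\lambda(s)$ be the evolution of $\mathcal V_\lambda$ under $\lambda^{-2}F+\mu P^2+\Theta$, and put $Z_t^\varepsilon=\int_0^t\mathcal V_\lambda(s)\,ds$.

The master field is
$$\xi(t,x)=\sqrt{\rho_0}\,e^{it\Theta}(\varphi_{g_0}+\varphi_{g_0}^*)(x)\,e^{-it\Theta}.$$
It is a real centred Gaussian distribution with covariance
$$\mathbb E\,\xi(t,x)\xi(0,0)=\frac{2\rho_0}\beta\int\frac{\cos(kx-k^2t)}{k^2}\,\frac{dk}{(2\pi)^3}.\tag{6.2}$$
Up to a constant, it is the real part of a massless complex Gaussian free field evolving by the free Schrödinger equation. It is not a function, because $g_0\notin L^2$. Its time integral in the interaction picture is nevertheless an operator. Define
$$Z_t=Kt+\sqrt{\rho_0}\,A^\natural(\Phi_t+\Phi_t^*),$$
$$\Phi_t=\int g_0(k)\,e^{ikX}\int_0^te^{is((\mu-1)k^2+2\mu k\cdot P)}ds\;\big(b_+(k)+b_-^*(k)\big)\,dk .\tag{6.3}$$

**Lemma 6.1.** *For $0\le s\le t\le T$, on the subspace $\mathcal N\le m$,*
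$$\|Z_t-Z_s\|\le C\sqrt{m+1}\,(t-s)^{3/4},\tag{6.4}$$
$$\|(Z_t^\varepsilon-Z_t)-(Z_s^\varepsilon-Z_s)\|\le C(\lambda\ell)^{1/4}(m+1)(t-s)^{5/8}.\tag{6.5}$$
*The constant does not depend on $m$.*

**Proof.** Put $\delta=t-s$ and $\kappa_\delta(y)=\min(\delta,2/|y|)^2$. Then $|\int_s^te^{i\tau y}d\tau|^2\le\kappa_\delta(y)$.

Apply (2.6) to $\Phi_t-\Phi_s$ and to its adjoint. The two operator integrals that occur are functions of $P$. They are bounded by
$$\int g_0(k)^2\,\kappa_\delta(\alpha k^2+2\mu k\cdot P)\,dk,\qquad\alpha=\mu-1\ \text{ or }\ \alpha=-\mu-1 .\tag{6.6}$$
The second value comes from $e^{ikX}Pe^{-ikX}=P-k$. Both values are nonzero, so (A.1) proves (6.4).

For (6.5), observe that $A$ evolves into $A^\natural+\sum_\omega A_\omega e^{i\omega\tau/\lambda^2}$. The sum has at most $N^2$ terms, with $\|A_\omega\|\le C$ and $|\omega|\ge c>0$. There are four kinds of contribution to $Z^\varepsilon-Z$.

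*The oscillating mean field.* Its increment is at most $C\lambda^{-1/2}\min(\delta,\lambda^2)\le C\lambda^{1/4}\delta^{5/8}$.

*Linear terms containing $A_\omega$.* Here $\omega/\lambda^2$ is added to, or subtracted from, the argument of $\kappa_\delta$ in (6.6). By (A.1) the integral is at most $C\lambda^{1/2}\delta^{5/4}$.

*Linear terms containing $A^\natural$.* These occur only if $\zeta=1$. In that case
$$(g_0-g_\lambda)^2\le Cg_0^2\min(1,\lambda|k|)^2\le Cg_0^2\,(\lambda|k|)^{1/2}.$$
By (A.2), the integral (6.6) with $g_0-g_\lambda$ in place of $g_0$ is at most $C\lambda^{1/2}\delta^{5/4}$.

*Quadratic terms.* These contain one of
$$b_+^*(k')b_-^*(k),\qquad b_-(k')b_+(k),\qquad b_-^*(k)b_-(k'),\qquad b_+^*(k')b_+(k),$$
with coefficient $\lambda^{1/2}g_\lambda(k)g_\lambda(k')e^{i(k-k')X}$. At incoming momentum $p$ their frequency is
$$\mu(p+k-k')^2-\mu p^2-k^2+k'^2+d,$$
where $d=0$ or $d=\omega/\lambda^2$. For the first term we use the bound for two creation operators, at fixed $p$. The second is the adjoint of a term of the first kind.

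For the third and fourth terms we need the norm of an integral operator acting on the particle and one quantum. This operator conserves $p-k'$ in the third case and $p+k$ in the fourth. At each value of the conserved momentum we bound it by its Hilbert–Schmidt norm.

In each case we arrive at the integral (A.3) with $\Lambda=\ell/\lambda$. For the first, third and fourth terms the coefficients $(\alpha,\alpha',\alpha'')$ are, respectively,
$$(\mu-1,\ \mu+1,\ -2\mu),\qquad(\mu-1,\ 1-\mu,\ 0),\qquad(-\mu-1,\ \mu+1,\ 0).$$
The squared norms are therefore at most $C(m+1)^2\lambda(\ell/\lambda)^{1/2}\delta^{5/4}$.

Adding the four contributions proves (6.5). ∎

## 7. The Stochastic Schrödinger Equation

The exponents in Lemma 6.1 exceed $1/2$, so Young's theorem [18] applies. It states the following. If $Y$ and $Y'$ are paths of bounded operators with finite $\gamma$-Hölder seminorms $[Y]$ and $[Y']$, and $\gamma>1/2$, then the Riemann sums for $\int dY\,Y'$ converge, and
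$$\Big\|\int_s^tdY_\tau\,Y'_\tau-(Y_t-Y_s)Y'_s\Big\|\le c_\gamma[Y][Y'](t-s)^{2\gamma}.$$
The next estimate is due to Lyons [19]. We include a proof in the form needed here.

**Lemma 7.1.** *Let $Y^1,\dots,Y^n$ be $\gamma$-Hölder paths of bounded operators between successive Banach spaces, with $1/2<\gamma\le1$. Then*
$$\Big\|\int_{0<t_1<\dots<t_n<t}dY^n_{t_n}\cdots dY^1_{t_1}\Big\|\le C_\gamma^n\,(t/n)^{n\gamma}\prod_{j=1}^n[Y^j].$$

**Proof.** Consider the iterated integral of $i$ consecutive paths over an interval of length $\delta$, as a function of its upper endpoint. By Young's inequality and induction, its Hölder seminorm is at most $((1+c_\gamma)\delta^\gamma)^{i-1}$ times the product of their seminorms. Its norm is thus at most $((1+c_\gamma)\delta^\gamma)^i$ times that product.

Now divide $[0,t]$ into $n$ equal intervals. The full integral is a sum of products of such integrals, one product for each way of distributing the $n$ ordered times among the intervals. There are $\binom{2n-1}n\le4^n$ ways. ∎

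Define
$$U_t=\sum_{n\ge0}U_t^{(n)},\qquad U_t^{(n)}=(-i)^n\int_{0<t_1<\dots<t_n<t}dZ_{t_n}\cdots dZ_{t_1}.\tag{7.1}$$
By (6.4) and Lemma 7.1, $\|U_t^{(n)}\|\le C_m^n\,t^{3n/4}n^{-n/4}$ on the subspace $\mathcal N\le m$. The series therefore converges there for every $t$. For $u\in\mathcal H_S$, we call $u(t)=e^{-it\mu P^2}U_t(u\otimes\Omega)$ the solution of
$$i\partial_tu=\big(-\mu\Delta+K+A^\natural\,\xi(t,x)\big)u .\tag{7.2}$$

This is the limit of the solutions with regularized noise. Indeed, replace $g_0$ by $g_01_{|k|\le\Lambda}$. By (A.2) this changes $Z$ by at most $C\Lambda^{-1/4}\sqrt{m+1}$ in the $5/8$-Hölder seminorm. Lemma 7.1 shows that the regularized series converges to (7.1) as $\Lambda\to\infty$, in operator norm on $\mathcal N\le m$.

The regularized series is the ordinary Dyson series for a smooth real random field $\xi$, and can be differentiated term by term. Its generator is symmetric on $\mathcal H_S$ for each value of the field. Hence $\mathbb E\big(h\,\|U_t\Psi\|_{\mathcal H_S}^2\big)$ is constant in $t$ for every bounded function $h$ of the field. This property passes to the limit. Thus (7.2) conserves the norm almost surely, and $U_t$ extends to an isometry of $\mathcal K$.

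The rescaled evolution operator of the microscopic model is
$$U_t^\varepsilon=D_\lambda^*\,e^{it(F+\mu P^2+\Theta)/\lambda^2}\,e^{-itL/\lambda^2}\,D_\lambda .$$

**Theorem 7.2.** *Assume (2.2), let $\mu\ne1$, and choose $K_\varepsilon$ as in (a) or (b). Fix $m$ and $T$. For all $\Psi$ with $D_\lambda\Psi\in\mathcal K_m$,*
$$\sup_{0\le t\le T}\|U_t^\varepsilon\Psi-U_t\Psi\|\le C\,\varepsilon^{1/6}\,|\log\varepsilon|^C\,\|\Psi\| .\tag{7.3}$$
*In particular, $U_t^\varepsilon\to U_t$ strongly on $\mathcal K$, uniformly on bounded time intervals.*

**Proof.** Let $\|\Psi\|=1$ and $n_*=\lfloor\ell\rfloor$. Define $U_t^{\varepsilon,(n)}$ by (7.1) with $Z^\varepsilon$ in place of $Z$. All intermediate vectors in this term have at most $m+2n$ quanta.

For $n\le n_*$ we have $(\lambda\ell)^{1/4}\sqrt{m+2n+1}\le1$. By Lemma 6.1, both $Z$ and $Z^\varepsilon$ then have $5/8$-Hölder seminorm at most $C\sqrt{m+2n+1}$ on those vectors. Apply Lemma 7.1, replacing one factor at a time to estimate the difference. For $1\le n\le n_*$ this gives
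$$\|U_t^{\varepsilon,(n)}\Psi\|\le C^nn^{-n/8},\qquad\|(U_t^{\varepsilon,(n)}-U_t^{(n)})\Psi\|\le(\lambda\ell)^{1/4}C^nn^{-n/8}.\tag{7.4}$$
Put $\Psi_t=\sum_{n\le n_*}U_t^{\varepsilon,(n)}\Psi$. Since $\lambda^{1/4}=\varepsilon^{1/6}$, and the tail of (7.1) beyond $n_*$ is $O(\varepsilon^\infty)$,
$$\|\Psi_t-U_t\Psi\|\prec\varepsilon^{1/6}.\tag{7.5}$$

Now let $v(t)=e^{-it(F+\mu P^2+\Theta)/\lambda^2}D_\lambda\Psi_t$. This vector lies in $\mathcal K_{m+2n_*}\subset\mathcal K_{3\ell}$ and has bounded norm. It is the truncated Dyson series for $L_{\rm cl}$, so only its last term contributes to $(i\lambda^2\partial_t-L_{\rm cl})v$. By (7.4) that contribution is $O(\varepsilon^\infty)$. Theorem 4.1 therefore gives
$$\|(i\lambda^2\partial_t-L)Jv(t)\|\prec\varepsilon^{3/2}.$$
By Duhamel's formula and the unitarity of $e^{-itL}$,
$$\|e^{-itL/\lambda^2}Jv(0)-Jv(t)\|\prec\lambda^{-2}\varepsilon^{3/2}=\varepsilon^{1/6}.$$
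By the first estimate in (4.2), $J$ may be removed from both terms. Hence $\|U_t^\varepsilon\Psi-\Psi_t\|\prec\varepsilon^{1/6}$, and (7.3) follows from (7.5).

Every $\Psi\in\mathcal C$ satisfies the hypothesis for some fixed $m$ and all small $\varepsilon$. Strong convergence follows by density. ∎

The estimate (7.3) covers the equilibrium gas together with any state of the particle whose unscaled momentum is at most $\log(1/\varepsilon)$. Taking the partial trace, we see that the rescaled density matrix of the particle, in the frame rotating with $F$, converges in trace norm to $\mathbb E\,|u(t)\rangle\langle u(t)|$.

At and above the critical temperature $\rho_0=0$, and the theorem gives $U_t=e^{-iKt}$. The noise on this scale is thus due entirely to the condensate.

## 8. The Drift and the Line Shape

In the usual low density limit, the mean of the evolution operator is a semigroup $e^{-\Gamma t}$ [5]. We now compute its counterpart. Let $N=1$, $H_S=0$ and $K_\varepsilon=0$. By translation invariance, $\langle\Omega,U_t\Omega\rangle$ is a function $\overline U_t(P)$. It is continuous, being a uniform limit of the corresponding regularized functions.

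**Proposition 8.1.** *For $0\le t\le1$,*
$$\overline U_t(p)=1-c_\mu A^2t^{3/2}+O\big((1+p^2)t^{5/2}\big),\qquad c_\mu=\frac{\rho_0}{3\pi^{3/2}\beta}\sum_\pm\big(i(\mu\pm1)\big)^{-1/2},\tag{8.1}$$
*with the principal square root. If $\rho_0>0$, then $\operatorname{Re}c_\mu>0$.*

**Proof.** The odd terms of (7.1) have mean zero, and the terms with $n\ge4$ contribute $O(t^3)$. The second order term is
$$-\rho_0A^2\int_0^t(t-s)\sum_\pm\int g_0(k)^2\,e^{-is((\mu\pm1)k^2+2\mu k\cdot p)}\,dk\,ds,$$
where the $k$-integral is the limit of integrals over $|k|\le\Lambda$. Pass to polar coordinates and join opposite rays. The radial integrals are Fresnel integrals, bounded by $Cs^{-1/2}$ uniformly in $\Lambda$. In the limit,
$$\int g_0(k)^2e^{-is(\alpha k^2+v\cdot k)}dk=\frac{(i\alpha s)^{-1/2}}{4\pi^{3/2}\beta}\int_0^1e^{isv^2c^2/(4\alpha)}dc .$$
The last integral is $1+O(sv^2)$, and $\int_0^t(t-s)s^{-1/2}ds=\frac43t^{3/2}$. ∎

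By Theorem 7.2, the spectral measure of $\varepsilon^{-4/3}(L-\varepsilon\rho A)$ in the unit vector $D_\lambda(u\otimes\Omega)$ converges weakly. For $t\ge0$ its limit has Fourier transform
$$\int|\hat u(p)|^2\,e^{-it\mu p^2}\,\overline U_t(p)\,dp .$$
Rescaling times and momenta in (7.1) shows that $\overline U_t(0)$ depends only on $\mu$ and on $\rho_0A^2t^{3/2}/\beta$.

Suppose that $\rho_0>0$ and $A\ne0$. The line of a particle at rest then has a shape that depends only on the mass ratio, on the energy scale
$$\big(\varepsilon^2A^2\rho_0/\beta\big)^{2/3}.$$
Its width is thus proportional to the power $4/3$ of the scattering length. Since $1-|\overline U_t(0)|$ is of exact order $t^{3/2}$ at small $t$, the line is not a point mass, a Lorentzian or a Gaussian. In particular, $\overline U_t$ is not a semigroup.

## 9. The Langevin Equation

We return to general $N$ and $H_S$, and take $\mu=0$. The position $X$ is then conserved, and by translation invariance the internal dynamics does not depend on it.

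Assume $\rho_0>0$. The process $\int_0^t\xi(s,X)\,ds$ is Gaussian with stationary increments. The computation in Section 8 shows that its variance is $\sigma^2t^{3/2}$, where
$$\sigma^2=2c_0=\frac{2\sqrt2\,\rho_0}{3\pi^{3/2}\beta}.$$
It therefore equals $\sigma W_t$, where $W$ is a standard fractional Brownian motion with Hurst index $3/4$. For an $N\times N$ matrix $O$, let
$$O_\varepsilon(t)=e^{itL/\lambda^2}e^{-itF/\lambda^2}\,O\,e^{itF/\lambda^2}e^{-itL/\lambda^2}$$
be its Heisenberg evolution in the rotating frame.

**Theorem 9.1.** *Let the atom start in any density matrix $\varrho_S$ and the gas in equilibrium. For all matrices $O^1,\dots,O^n$ and times $t_1,\dots,t_n\ge0$,*
$$\lim_{\varepsilon\to0}\big\langle O^1_\varepsilon(t_1)\cdots O^n_\varepsilon(t_n)\big\rangle=\mathbb E\,\operatorname{Tr}\big(\varrho_S\,j_{t_1}(O^1)\cdots j_{t_n}(O^n)\big).$$
*The flow $j_t(O)=U_t^*OU_t$ satisfies, pathwise in the sense of Young, the Langevin equation*
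$$dj_t(O)=j_t\big(i[K,O]\big)\,dt+\sigma\,j_t\big(i[A^\natural,O]\big)\,dW_t .\tag{9.1}$$

**Proof.** For $\mu=0$, the operator $Z_t$ is multiplication by $Kt+\sigma A^\natural W_t$. Almost every path of $W$ is $5/8$-Hölder. Hence the Riemann sums and the series in (7.1) also converge pathwise, and the two limits agree. Thus $U_t$ is multiplication by the solution of
$$dU_t=-i\big(K\,dt+\sigma A^\natural\,dW_t\big)U_t .$$
The product rule for Young integrals shows that this matrix is unitary, and gives (9.1).

Since $U_t$ is unitary on $\mathcal K$, Theorem 7.2 implies that $(U_t^\varepsilon)^*\to U_t^*$ strongly on $\mathcal K$ as well. Therefore
$$D_\lambda^*O_\varepsilon(t)D_\lambda=(U_t^\varepsilon)^*OU_t^\varepsilon\to j_t(O)$$
strongly on $\mathcal K$. These operators are uniformly bounded and their limits preserve $\mathcal K$, so their products converge. ∎

In case (a), $U_t=\exp(-i\sigma A^\natural W_t)$. In the rotating frame, the element of the reduced density matrix between eigenvectors of $A^\natural$ with eigenvalues $A_1$ and $A_2$ is multiplied by
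$$\exp\Big(-\tfrac12\sigma^2(A_1-A_2)^2\,t^{3/2}\Big).$$
Unless $A^\natural$ is a scalar, the limiting reduced dynamics is therefore not a semigroup.

## 10. Conclusions

For unequal masses, the stochastic golden rule in the presence of a condensate reads as follows. Replace the interaction by the local density times $A^\natural$, the part of the zero energy $T$-matrix that commutes with $H_S$. Remove the mean field, and keep only the interference between the condensate and the thermal cloud. Replace the Bose distribution by its infrared form $1/(\beta k^2)$. The result is equation (7.2), which describes both the particle and the reservoir at times of order $\mathsf n^{-10/9}$. For equal masses, a resonant exchange with the thermal cloud produces the doublet (5.3) already at times of order $1/\mathsf n$.

The theorems concern an ideal gas and interactions satisfying (2.2). They do not reach the collision time $\mathsf n^{-4/3}$, at which the populations of the levels of $H_S$ are expected to relax. Nor do they give the widths of the two lines at equal masses, or cover scattering lengths comparable with the distance between bosons.

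## Appendix

Recall that $\kappa_\delta(y)=\min(\delta,2/|y|)^2$.

**Lemma A.1.** *Let $\alpha,\alpha',\alpha''$ be real, with $\alpha\alpha'\ne0$. Uniformly in $v,v'\in\mathbb R^3$, $d\in\mathbb R$ and $\delta,\Lambda>0$,*
$$\int\kappa_\delta(\alpha k^2+v\cdot k+d)\,\frac{dk}{k^2}\le C\min\big(\delta^{3/2},\ |d|^{-1/4}\delta^{5/4}\big),\tag{A.1}$$
$$\int\kappa_\delta(\alpha k^2+v\cdot k)\,|k|^{1/2}\,\frac{dk}{k^2}\le C\delta^{5/4},\tag{A.2}$$
$$\iint_{|k'|\le\Lambda}\kappa_\delta\big(\alpha k^2+\alpha'k'^2+\alpha''k\cdot k'+v\cdot k+v'\cdot k'+d\big)\,\frac{dk\,dk'}{k^2k'^2}\le C\Lambda^{1/2}\delta^{5/4}.\tag{A.3}$$

**Proof.** In polar coordinates, $dk/k^2$ is $dr$ times the measure on the sphere. We use three facts.

First, suppose that $\{|f|\le y\}$ has measure at most $C_0y^\theta$ for all $y>0$, with $0<\theta<2$. A dyadic decomposition then gives $\int\kappa_\delta(f)\le CC_0\delta^{2-\theta}$.

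Second, solving the quadratic inequalities shows that the set $\{r:|\alpha(r-r_0)^2+D|\le y\}$ has length at most $C\min(y^{1/2},y|D|^{-1/2})$. This minimum is at most $y^{3/4}|D|^{-1/4}$. Hence
$$\int\kappa_\delta\big(\alpha(r-r_0)^2+D\big)\,dr\le C\min\big(\delta^{3/2},\ |D|^{-1/4}\delta^{5/4}\big).\tag{A.4}$$

Third, let $D(x)$ be a quadratic polynomial with leading coefficient $e\ne0$, and let $I$ be an interval. Factoring $D$ and using the Cauchy–Schwarz inequality gives
$$\int_I|D(x)|^{-1/4}dx\le C|e|^{-1/4}|I|^{1/2}.\tag{A.5}$$
It follows that, for all real $e$ and all $d\ne0$,
$$\int_{-1}^1|d-ec^2|^{-1/4}dc\le C|d|^{-1/4}.\tag{A.6}$$
Indeed, this is immediate if $|e|\le|d|/2$, and follows from (A.5) otherwise.

For (A.1), let $c$ be the cosine of the angle between $k$ and $v$. Apply (A.4) with $D=d-v^2c^2/(4\alpha)$, and then (A.6).

For (A.2), fix the direction of $k$. The argument of $\kappa_\delta$ has the form $r(\alpha r+e)$. Consider the set where its modulus is at most $y$. For $j\ge0$, the part of this set in $[2^j\sqrt y,2^{j+1}\sqrt y]$ has length at most $C2^{-j}\sqrt y$. Including the interval $[0,\sqrt y]$, the set has $r^{1/2}dr$-measure at most $Cy^{3/4}$. The first fact now gives (A.2).

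For (A.3), fix both directions and let $c$ be the cosine of the angle between them. Complete the square in $r=|k|$. The remainder $D$ is a quadratic polynomial in $r'=|k'|$ with leading coefficient $\alpha'-\alpha''^2c^2/(4\alpha)$. Integrate over $r$ by (A.4), over $r'\in[0,\Lambda]$ by (A.5), and over $c$ by (A.6). ∎
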